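# The hitting time for multitrees, and common bases of randomly relabelled matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run $s$ independent random graph processes on $n$ vertices. A multitree is a set of times whose edges form a spanning tree in every process. Frieze and Pegden proved a hitting time theorem for $s=2$ and an $O(n\log n)$ bound for fixed $s\ge3$. We prove that, for every fixed $s$, with high probability a multitree appears as soon as all the graphs are connected. We also let $s$ grow with $n$, and determine both where this hitting time theorem stops being true and the sharp threshold beyond that point. The same method gives a common basis theorem for arbitrary uniformly dense matroids.

## 1. Introduction

Let $N=\binom n2$. For $j\in[s]$, let $e_{1,j},\dots,e_{N,j}$ be independent uniformly random orderings of $E(K_n)$. We call $i$ the *label* of $e_{i,j}$ in the $j$th ordering. Let $\Gamma_{j,m}$ be the graph on $[n]$ with edges $e_{1,j},\dots,e_{m,j}$.

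A set $J\subseteq[N]$ is a *multitree* if $\{e_{i,j}:i\in J\}$ is a spanning tree for every $j$. Put
$$\tau=\min\{m:[m]\text{ contains a multitree}\},\qquad \tau_c=\min\{m:\text{every }\Gamma_{j,m}\text{ is connected}\},$$
with $\tau=\infty$ if there is no multitree. Clearly $\tau\ge\tau_c$. Logarithms are natural, and "whp" means with probability tending to $1$.

### Previous results

Frieze and Pegden [11] introduced the problem and proved two results.

* For $s=2$, whp $\tau=\tau_c$. Like the theorem of Frieze and McKay [10] on rainbow spanning trees, this rests on Edmonds' matroid intersection theorem, which applies only to two matroids.
* For fixed $s\ge3$, whp $\tau\le C_s\,n\log n$. This uses the theorem of Frankston, Kahn, Narayanan and Park [9].

To my knowledge these are the best previous results. In particular, even the first-order asymptotics of $\tau$ were open for $s=3$.

### New results

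Define
$$m_*=\frac n2\Big(\frac e2\Big)^{s-1}.$$

**Theorem 1.** *Let $s=s(n)\ge2$ be arbitrary, and fix $\varepsilon>0$.*

*(a) Whp $\tau\ge\max\{\tau_c,\,m_*\}$.*

*(b) If $(1+\varepsilon)m_*\le N$, then whp $\tau\le\max\{\tau_c,\,(1+\varepsilon)m_*\}$.*

For $s=O(\log n)$, the classical connectivity estimates and a union bound give $\tau_c=(\frac12+o(1))n\log n$ whp. So Theorem 1 describes three regimes.

1. If $(e/2)^{s-1}\le(1-\varepsilon)\log n$, then **whp $\tau=\tau_c$**. This includes every fixed $s$.
2. If $(1+\varepsilon)\log n\le(e/2)^{s-1}\le(1-\varepsilon)n$, then whp $\tau>\tau_c$, and $\tau/m_*\to1$ in probability.
3. If $(e/2)^{s-1}\ge n$, then whp there is no multitree at all.

Frieze and Pegden also asked about other matroids. Let $M$ be a matroid of rank $r$ on $[m]$, and let $p=r/m$. Its *base polytope* is the convex hull of the indicator vectors of its bases. We call $M$ *uniformly dense* if this polytope contains the constant vector $p\mathbf 1$. Equivalently, $\operatorname{rank}(A)\ge p|A|$ for all $A\subseteq[m]$.

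**Theorem 2.** *Fix $\varepsilon>0$. Suppose that $r\to\infty$, $m/r\to\infty$ and $m/r\ge(1+\varepsilon)e^{s-1}$. Let $M_1,\dots,M_s$ be any uniformly dense matroids of rank $r$ on $[m]$. If they are relabelled by independent uniformly random permutations, then whp they have a common basis.*

The bound $e^{s-1}$ is asymptotically best possible as $s\to\infty$; see the end of Section 3.

For nearly regular graphs we can do better. For $0<c\le1$, call $M$ *$c$-robust* if its base polytope contains every $y\in[(1-c)p,(1+c)p]^m$ with $\sum_i y_i=r$.

**Theorem 3.** *Fix $\varepsilon>0$ and $c\in(0,1]$. Let $G_1,\dots,G_s$ be connected simple graphs, each with $r+1$ vertices and $m$ edges, where $d=2m/r\to\infty$. Suppose that each has a $c$-robust cycle matroid and satisfies*
$$\sum_v|\deg v-d|\le d^{3/4}r.\tag{1}$$
*Label their edge sets by independent uniformly random bijections with $[m]$. If $d\ge(1+\varepsilon)(e/2)^{s-1}$, then whp some set of labels gives a spanning tree in every $G_j$.*

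### Method and credit

We apply the second moment method to a weighted count of common bases. The weights give every element the same marginal probability. Ultra log-concavity then makes the overlap of two random bases almost binomial, point by point, and this controls small overlaps. Large overlaps determine the threshold. For graphs we control them with a stability lemma for entropy. Theorem 1 follows from Theorem 3 after contracting a few edges at the vertices of low degree.

Several ingredients have precedents. Balancing weights in a second moment argument were used by Achlioptas and Peres [1]. Our weights are maximum entropy distributions, as used for spanning trees by Asadpour et al. [4]. For partition matroids, Theorem 2 is a partite, large-degree analogue of the theorem of Cooper, Frieze, Molloy and Reed [6] on matchings in random regular hypergraphs. Reserving edges at low-degree vertices is a standard step in hitting time proofs; see for example Kahn [13].

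We use Chernoff bounds for binomial and hypergeometric variables [12, Chapter 2] without further comment.

## 2. Balanced measures on bases

In Sections 2–5 we assume $p=r/m\le1/4$, and we write
$$\lambda=rp,\qquad\sigma^2=rp(1-p),\qquad b(k)=\binom rkp^k(1-p)^{r-k}.$$
Let $X_0$ have the binomial distribution $b$. For $x\ge0$ put
$$R(x)=x\log\frac x\lambda-x+\lambda=(x-\lambda)^2\int_0^1\frac{(1-t)\,dt}{\lambda+t(x-\lambda)}.$$
Thus $R(x)/(x-\lambda)^2$ is decreasing. Also $R(x)\ge (x-\lambda)^2/(2\lambda+2|x-\lambda|)$, which gives
$$|x-\lambda|\le\sqrt{2\lambda R(x)}+2R(x)\le3\sqrt{1+\lambda}\,(1+R(x)).\tag{2}$$
The Chernoff bounds give $\mathbb P(R(X_0)\ge t)\le2e^{-t}$. Hence
$$\mathbb E R(X_0)\le2,\qquad \mathbb E e^{R(X_0)/2}\le3.\tag{3}$$

A random variable $X$ on $\{0,\dots,r\}$ is *ultra log-concave* (ULC) if the sequence $\mathbb P(X=k)/\binom rk$ is log-concave and has no internal zeros. This property is preserved under limits. We use the following weighted form of Stanley's inequality [14], which is now known for all matroids.

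**Theorem A** (Brändén and Huh [5]; see also [3]). *Let $M$ be a matroid of rank $r$ on $[m]$, and let $\gamma\in\mathbb R^m$. Choose a basis $T$ with probability proportional to $\exp(\sum_{i\in T}\gamma_i)$. Then $|T\cap A|$ is ULC for every $A\subseteq[m]$.*

This combines three facts from [5]. The basis generating polynomial is Lorentzian (Theorem 3.10). Nonnegative linear substitutions preserve that property (Theorem 2.10). A bivariate Lorentzian polynomial has ultra log-concave coefficients with no internal zeros (Example 2.26).

Call a probability measure $\mu$ on the bases *balanced* if, for $T\sim\mu$, we have $\mathbb P(i\in T)=p$ for all $i$, and $|T\cap A|$ is ULC for all $A$. Write $H$ for entropy, and define
$$\Psi(\gamma)=\log\sum_{B\text{ a basis}}\exp\Big(\sum_{i\in B}\gamma_i\Big)-p\sum_{i=1}^m\gamma_i .$$
By Jensen's inequality, every random basis $T$ with marginal vector $x$ satisfies
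$$\Psi(\gamma)\ge H(T)+\langle\gamma,x-p\mathbf 1\rangle.\tag{4}$$

**Lemma 4.** *Every uniformly dense matroid has a balanced measure $\mu$ with $H(\mu)\ge\inf\Psi$.*

*Proof.* By (4) and uniform density, $\Psi\ge0$. For $t>0$, let $\gamma$ minimise $\Psi(\gamma)+\|\gamma\|_2^2/t$. Let $\mu_t$ be the corresponding measure in Theorem A, with marginal vector $x$.

We have $\|\gamma\|_2^2\le t\Psi(0)$. Hence $x-p\mathbf 1=\nabla\Psi(\gamma)=-2\gamma/t\to0$ as $t\to\infty$. Moreover,
$$H(\mu_t)=\Psi(\gamma)-\langle\gamma,\nabla\Psi(\gamma)\rangle\ge\Psi(\gamma).$$
Take a subsequential limit of the measures $\mu_t$. ∎

The next lemma says that a ULC variable with the binomial mean and nearly the binomial variance satisfies a nearly binomial pointwise bound. Density ratio bounds of a similar kind, for sums of independent Bernoulli variables, appear in [7].

**Lemma 5.** *There are absolute constants $C,\delta_0>0$ such that the following holds. Let $X$ be ULC on $\{0,\dots,r\}$, with mean $\lambda$ and variance $(1-\delta)\sigma^2$. Then $\delta\ge0$. If $\delta\le\delta_0$, then for every $k$,*
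$$\mathbb P(X=k)\le b(k)\exp\big(C\delta(1+R(k))\big).$$

*Proof.* The function $f(k)=\mathbb P(X=k)/b(k)$ is log-concave with no internal zeros. So $\{k:f(k)\ge1\}$ is a nonempty interval of integers $[u,v]$. Put $Q(x)=(x-u+\frac12)(x-v-\frac12)$. Then $Q(k)(1-f(k))\ge0$ for every $k$. Since $X$ and $X_0$ have the same mean,
$$\sum_kb(k)\,|Q(k)|\,|1-f(k)|=\mathbb EQ(X_0)-\mathbb EQ(X)=\delta\sigma^2.\tag{5}$$
In particular $\delta\ge0$. By (2), it now suffices to prove
$$\log f(k)\le O(\delta)\Big(1+\frac{|k-\lambda|}{\sqrt{1+\lambda}}\Big).\tag{6}$$

Consider the five intervals $[\lambda+4i\sigma,\lambda+(4i+1)\sigma]$, $0\le i\le4$. By the Berry–Esseen theorem, there are absolute constants $\lambda_0\ge1$ and $c_0>0$ such that each has $b$-measure at least $c_0$ whenever $\lambda\ge\lambda_0$.

*Case $\lambda\ge\lambda_0$.* Each root of $Q$ is within distance $\sigma$ of at most one of these intervals. So $|Q|\ge\sigma^2$ on three of them. By (5), these three contain integers $k_1<k_2<k_3$, one in each, with $|1-f(k_i)|\le\delta/c_0$. For small $\delta_0$ this gives $|\log f(k_i)|=O(\delta)$.

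Every $k$ lies outside one of the open intervals $(k_1,k_2)$ and $(k_2,k_3)$. By concavity, $\log f(k)$ lies below the corresponding extended chord, whose slope is $O(\delta/\sigma)$. This gives (6).

*Case $\lambda<\lambda_0$.* We have $|Q|\ge1/4$ on the integers, $b(0)\ge e^{-2\lambda_0}$, $b(1)\ge\lambda e^{-2\lambda_0}$ and $\sigma^2\le\lambda$. So (5) gives $f(0),f(1)=1+O(\delta)$. Concavity gives $\log f(k)\le O(\delta)(1+k)$, and (6) follows. ∎

**Lemma 6.** *Let $\mu$ be balanced, let $T\sim\mu$, and suppose $\sqrt p\le\delta_0$. There is a family $\mathcal B$ of bases with $\mu(\mathcal B)\ge1-\sqrt p$ such that, for all $B\in\mathcal B$ and all $k$,*
$$\mathbb P(|T\cap B|=k)\le b(k)\exp\big(C\sqrt p\,(1+R(k))\big).$$

*Proof.* For each basis $B$, the variable $|T\cap B|$ is ULC with mean $\lambda$. Write its variance as $(1-\delta(B))\sigma^2$. By Lemma 5, $\delta(B)\ge0$.

Let $c_{il}$ be the covariance of the indicators of $i\in T$ and $l\in T$. Since $|T|$ is constant, $\sum_{i,l}c_{il}=0$. Therefore
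$$\sum_B\mu(B)\operatorname{Var}|T\cap B|=\sum_{i,l}c_{il}(c_{il}+p^2)=\sum_{i,l}c_{il}^2\ge mp^2(1-p)^2=(1-p)\sigma^2.$$
So $\delta(B)$ has $\mu$-mean at most $p$. Take $\mathcal B=\{B:\delta(B)\le\sqrt p\}$, and apply Markov's inequality and Lemma 5. ∎

## 3. The second moment

Write $(x)_k$ for the falling factorial, and define
$$h(k)=\frac{\binom rk\binom{m-r}{r-k}}{\binom mr},\qquad \tilde h(k)=\binom rk\frac{(r)_k}{m^k}.$$
Thus $h$ is the distribution of the overlap of two independent uniform $r$-subsets of $[m]$. We have
$$h(k)=\binom rk(r)_k\frac{(m-r)_{r-k}}{(m)_r}\ge\tilde h(k)(1-2p)^r\ge\tilde h(k)e^{-4pr}.\tag{7}$$

**Lemma 7.** *For $0\le k\le r/2$ we have $\log(b(k)/h(k))\le6p+18(k-\lambda)^2/r$.*

*Proof.* Put $\rho=b/h$ and $y=|k-\lambda|$. A direct calculation gives
$$\frac{\rho(i+1)}{\rho(i)}=1+\theta_i,\qquad\theta_i=\frac{i-\lambda+p}{(1-p)(r-i)}\ge-\frac13.$$
So $\rho$ is minimised at $k_0=\lceil\lambda-p\rceil$. Since $b$ and $h$ both sum to $1$, we have $\rho(k_0)\le1$.

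There are at most $y+1$ steps $i\to i+1$ between $k$ and $k_0$. Each has $i\le r/2$ and $|i-\lambda+p|\le y$, so $|\log(1+\theta_i)|\le2|\theta_i|\le6y/r$. Hence $\log\rho(k)\le6y(y+1)/r$. Finally, $y\le2y^2+\lambda$, because $y<1/2$ forces $y\le\lambda$. ∎

**Proposition 8.** *Fix $\varepsilon>0$ and $\beta\in[\frac14,1]$. Suppose that $r\to\infty$, $p\to0$ and*
$$\Lambda:=\log(e/p)\ge\beta s+\varepsilon .$$
*For $j\in[s]$, let $M_j$ be a matroid of rank $r$ on $[m]$ with a balanced measure $\mu_j$. Suppose that there are families $\mathcal A_j$ of bases with $\mu_j(\mathcal A_j)=1-o(1/s)$ such that, for independent $T,T'\sim\mu_j$,*
$$\mathbb P(T,T'\in\mathcal A_j,\ |T\cap T'|=k)\le\tilde h(k)\exp\big(\beta k^2/r+o(r/s)\big).\tag{8}$$
*Here all error terms are uniform in $j$ and $k$. Then, after independent uniformly random relabellings, the $M_j$ have a common basis whp.*

*Proof.* We have $s\le4\Lambda$, so $s\sqrt p\to0$. After intersecting $\mathcal A_j$ with the family given by Lemma 6, we may assume that the left side $q_j(k)$ of (8) also satisfies
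$$q_j(k)\le b(k)\exp\big(C\sqrt p\,(1+R(k))\big).\tag{9}$$

For an $r$-set $B$, let $w_j(B)=\mu_j(B)$ if $B\in\mathcal A_j$, and let $w_j(B)=0$ otherwise. Let $\pi_1,\dots,\pi_s$ be independent uniform permutations of $[m]$, and put
$$Z=\sum_{J\subseteq[m],\,|J|=r}\ \prod_{j=1}^sw_j(\pi_jJ).$$
It suffices to show that $Z>0$ whp. First,
$$\mathbb EZ=\binom mr^{1-s}\prod_j\mu_j(\mathcal A_j)=(1-o(1))\binom mr^{1-s}.$$
There are $\binom mr^2h(k)$ ordered pairs of $r$-sets with overlap $k$, and the symmetric group acts transitively on them. Consequently
$$\mathbb EZ^2=\binom mr^{2-2s}\sum_{k=0}^rS_k,\qquad\text{where } S_k=h(k)^{1-s}\prod_jq_j(k).$$
Since $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$, it remains to prove $\sum_kS_k\le1+o(1)$. Let $\alpha=10^{-3}$.

*Small overlaps: $k\le\alpha r$.* By (9) and Lemma 7, $S_k\le b(k)e^{Y(k)}$, where
$$Y(k)=Cs\sqrt p\,(1+R(k))+6sp+18s(k-\lambda)^2/r\ \ge0.$$
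By (3), $\mathbb EY(X_0)=O(s\sqrt p)$. So $Y(X_0)\to0$ in probability.

For small $p$,
$$\frac{R(\alpha r)}{(\alpha r-\lambda)^2}\ge\frac{\log(\alpha/(ep))}{\alpha r}\ge\frac{\Lambda}{2\alpha r}.$$
Since $R(x)/(x-\lambda)^2$ is decreasing and $s\le 4\Lambda$, it follows that $18s(k-\lambda)^2/r\le144\alpha R(k)$ for $k\le\alpha r$. Thus eventually $Y(k)\le1+R(k)/4$ throughout this range.

By (3), the variables $e^{Y(X_0)}\mathbf 1_{\{X_0\le\alpha r\}}$ are therefore bounded in $L^2$, and so are uniformly integrable. Hence
$$\sum_{k\le\alpha r}S_k\le\mathbb E\big[e^{Y(X_0)}\mathbf 1_{\{X_0\le\alpha r\}}\big]\le1+o(1).$$

*Large overlaps: $k=ar$ with $\alpha<a\le1$.* Stirling's formula gives
$$\log\tilde h(k)=r\big(g(a)-a\Lambda\big)+O(\log r),\qquad g(a)=-a\log a-2(1-a)\log(1-a).$$
By (7), (8) and $\beta s\le\Lambda-\varepsilon$,
$$\frac1r\log S_k\le g(a)-\Lambda a(1-a)-\varepsilon a^2+o(1).$$
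The function $g$ is continuous, $g(1)=0$, and $\Lambda\to\infty$. So the supremum of $g(a)-\Lambda a(1-a)$ over $[\alpha,1]$ tends to $0$. Thus eventually $S_k\le\exp(-\varepsilon\alpha^2r/2)$ for all $k>\alpha r$, and these terms sum to $o(1)$. ∎

**Proof of Theorem 2.** Take $\mu_j$ from Lemma 4 and $\mathcal A_j$ from Lemma 6. With $a=k/r$,
$$\frac{b(k)}{\tilde h(k)}\le\frac{r^k}{(r)_k}\le\exp\Big(-r\int_0^a\log(1-x)\,dx\Big)=e^{r(a+(1-a)\log(1-a))}\le e^{ra^2}.$$
Also $R(k)\le r\Lambda$ and $s\Lambda\sqrt p\to0$. So (8) holds with $\beta=1$. The hypothesis gives $\Lambda\ge s+\log(1+\varepsilon)$, and Proposition 8 applies. ∎

*Sharpness.* Let each $M_j$ be the partition matroid whose bases are the transversals of $r$ classes of size $m/r$. The expected number of common bases is
$$(m/r)^{rs}\binom mr^{1-s}=\big(e^{1-s}m/r\big)^r\exp\big(O(spr+s\log r)\big).$$
This tends to $0$ if $s\to\infty$, $s=o(r/\log r)$ and $m/r\sim(1-\varepsilon)e^{s-1}$.

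## 4. Stability of entropy

To replace $e$ by $e/2$ for graphs, we need a balanced measure of nearly maximal entropy. The next lemma shows that it is enough to construct a measure of high entropy whose marginals are approximately equal.

We use a simple bound. If $S$ is a random subset of an $m$-set and $0<w<1$, then
$$H(S)\le\mathbb E|S|\cdot\log(1/w)+mw.\tag{10}$$
This follows from Gibbs' inequality, by comparison with the distribution $w^{|S|}/(1+w)^m$.

**Lemma 9.** *Let $M$ be $c$-robust. Let $T$ be a random basis whose marginal vector $x$ satisfies $\|x-p\mathbf 1\|_1\le\eta r$, where $0<\eta<1$. Suppose that $L:=\log(e/(\eta p))\le\eta^{-1/2}$. Then $M$ has a balanced measure $\mu$ with*
$$H(\mu)\ge H(T)-13L^2\eta^{c/16}r.$$

*Proof.* By Lemma 4, it suffices to prove this lower bound for $\Psi(\gamma)$, for every $\gamma$. Adding a constant to all coordinates of $\gamma$ does not change $\Psi$. So we may assume that $0$ is a median of the coordinates.

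There is then a vector $y\in[(1-c)p,(1+c)p]^m$ with sum $r$ such that $y_i=(1+c)p$ when $\gamma_i>0$, and $y_i=(1-c)p$ when $\gamma_i<0$. By robustness, there is a random basis $B$ with marginal vector $y$.

For $K\in[L,\eta^{-1/2}]$, define $A_+=\{i:\gamma_i>K\}$, $A_-=\{i:\gamma_i<-K\}$, and
$$u(K)=\frac{|A_+|+|A_-|}m,\qquad\Phi(K)=\frac1m\sum_i(|\gamma_i|-K)_+ .$$

We modify $T$ as follows. Extend $B\cap A_+$ to a maximal independent subset of $(B\cap A_+)\cup(T\setminus A_-)$. This set has at least $|T\setminus A_-|$ elements. Extend it further to a basis $T'$, using elements of $B$. Then
$$T'\supseteq B\cap A_+,\qquad T'\cap A_-\subseteq B,\qquad|T\setminus T'|\le|T\cap A_-|+|B\cap A_+|.\tag{11}$$
The last inequality gives $\mathbb E|T\triangle T'|\le\theta r$, where $\theta=4u(K)+2\eta$. By (10) with $w=\eta p$,
$$H(T')\ge H(T)-H(T\triangle T')\ge H(T)-L\theta r\ge H(T)-K\theta r.$$

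Let $x'$ be the marginal vector of $T'$, so that $\|x'-p\mathbf 1\|_1\le(\theta+\eta)r$. By (11), $x_i'\ge(1+c)p$ on $A_+$ and $x_i'\le(1-c)p$ on $A_-$. Splitting $\gamma$ into its truncation to $[-K,K]$ and the remainder, we obtain
$$\langle\gamma,x'-p\mathbf 1\rangle\ge-K(\theta+\eta)r+cr\,\Phi(K).$$

Put $\Delta=(H(T)-\Psi(\gamma))/r-5\sqrt\eta$, which does not depend on $K$. Applying (4) to $T'$, and using $K\eta\le\sqrt\eta$, gives
$$\Delta+c\Phi(K)\le8K\,u(K)\qquad\text{for all }K\in[L,\eta^{-1/2}].\tag{12}$$
The function $\Phi$ is continuous and piecewise linear, with $\Phi'=-u$ except at finitely many points. So (12) shows that $K^{c/8}(\Delta+c\Phi(K))$ is nonincreasing on this interval. At $K=L$, (12) also gives $\Delta+c\Phi(L)\le8L$. Therefore
$$\Delta\le\Delta+c\Phi(\eta^{-1/2})\le(L\sqrt\eta)^{c/8}\cdot8L\le8L^2\eta^{c/16}.$$
Since $5\sqrt\eta\le5L^2\eta^{c/16}$, the lemma follows. ∎

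## 5. Proof of Theorem 3

Here $p=2/d$ and $s=O(\log d)$. Since the graphs are simple, $d\le r+1$, so $r\to\infty$. Put $\beta=\log(e/2)\in[\frac14,1]$. Then
$$\Lambda=\log(ed/2)\ge\beta s+\log(1+\varepsilon).$$
We verify the remaining hypotheses of Proposition 8 for each graph $G=G_j$.

**Step 1: a balanced measure of high entropy.** Every spanning tree has an edge at each vertex. So uniform density implies $\deg v\ge1/p=d/2$ for all $v$.

Following an idea of Alon [2], let each vertex $v$ independently choose a uniformly random neighbour $f(v)$. Let $\kappa$ be the number of cycles of the map $f$, including cycles of length $2$. A given vertex lies on a cycle of a given length with probability at most $p$, as one sees by exposing the last step last. There are at most $(r+1)/d$ cycles longer than $d$. Hence
$$\mathbb E\kappa\le(r+1)\Big(\frac1d+\sum_{\ell\le d}\frac p\ell\Big)=O\Big(\frac{r\log d}d\Big).$$

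Delete one arc from each cycle. What remains is a forest $F$, oriented towards the tails of the deleted arcs. Add $\kappa-1$ edges of $G$ to obtain a spanning tree $T$.

The map $f$ is determined by $T$, the set of added edges, and the set of deleted arcs. By (10) with $w=d^{-2}$, the last two have entropy $O(r\log^2d/d)$. By (1) and $\deg v\ge d/2$,
$$H(T)\ge\sum_v\log\deg v-O(r\log^2d/d)\ge r\log d-O(d^{-1/4}r).$$

The marginal $x_{uv}=\mathbb P(uv\in T)$ is at least $1/\deg u+1/\deg v$ minus the expected number of deleted arcs on $uv$. The vectors $x$ and $p\mathbf 1$ have the same sum. So for large $d$,
$$\|x-p\mathbf 1\|_1=2\sum_{uv\in E(G)}(p-x_{uv})_+\le\frac2d\sum_v|\deg v-d|+2\,\mathbb E\kappa\le3d^{-1/4}r.$$
Lemma 9 with $\eta=3d^{-1/4}$ now gives a balanced measure $\mu$ with
$$H(\mu)\ge r\log d-O\big(rd^{-c/64}\log^2d\big).\tag{13}$$

**Step 2: discarding trees of large weight.** Put $U=d^r\exp(d^{-1/4}r)$. For a spanning forest $F$ of $G$, let $\Pi(F)$ be the product of the orders of its components. If $F$ has $k$ edges, then
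$$\#\{\text{spanning trees of }G\text{ containing }F\}\le Ud^{-k}\,\Pi(F).\tag{14}$$
To see this, fix a root component of $F$. Such a tree is determined by specifying, for each of the other $r-k$ components $Q$, the edge that leaves $Q$ towards the root. The number of choices for that edge is at most
$$\sum_{v\in Q}\deg v\le d|Q|\exp\Big(\sum_{v\in Q}|\deg v-d|/d\Big).$$
Now (14) follows from (1). In particular, $G$ has at most $U$ spanning trees.

Let $\xi=d^{-c/200}$, so that $\xi=o(1/s)$. For $T\sim\mu$, put $W=\log(U\mu(T))$. By (13), $\mathbb EW\le\xi^2r$ for large $d$. Also $\mathbb E(-W)_+\le\mathbb Ee^{-W}\le1$. Therefore $\mathbb EW_+\le\xi^2r+1\le2\xi^2r$. By Markov's inequality, the family
$$\mathcal A=\{T:\mu(T)\le e^{\xi r}/U\}$$
has $\mu(\mathcal A)\ge1-2\xi=1-o(1/s)$.

**Step 3: overlaps.** Every tree $T$ with $r$ edges satisfies
$$\sum_{F\subseteq T,\ |F|=k}\Pi(F)\le\binom{2r+1-k}k.\tag{15}$$
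This is a bound of Zhou and Gutman [15] on Laplacian coefficients, and we include its short proof.

The left side counts $k$-edge subforests with a root chosen in each component. Orient the edges towards the roots, and match each edge to its tail. This is an injection into the $k$-edge matchings of the subdivision of $T$, which is a tree on $2r+1$ vertices. A forest on $v\ge 2k$ vertices has at most $\binom{v-k}k$ matchings of size $k$. Indeed, splitting according to whether a given leaf is matched gives, by induction, at most $\binom{v-1-k}k+\binom{v-1-k}{k-1}$ of them. This proves (15).

By (14), (15) and the definition of $\mathcal A$, every spanning tree $T$ satisfies
$$\mu\{T'\in\mathcal A:|T\cap T'|=k\}\le e^{\xi r}d^{-k}\binom{2r+1-k}k=e^{\xi r}\,\tilde h(k)\,\frac{(r/2)^k\,(2r+1-k)_k}{((r)_k)^2}.$$
With $a=k/r$, Stirling's formula shows that the last fraction equals $\exp(r\phi(a)+O(\log r))$, where
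$$\phi(a)=a+(2-a)\log\Big(1-\frac a2\Big)=\sum_{i\ge2}\frac{2(a/2)^i}{i(i-1)}\le a^2\phi(1)=\beta a^2.$$
Since $\xi r+\log r=o(r/s)$, this proves (8). Proposition 8 completes the proof. ∎

## 6. Proof of Theorem 1

### The lower bound

By Cayley's and Stirling's formulas, a uniformly random set of $n-1$ edges of $K_n$ is a spanning tree with probability
$$n^{n-2}\Big/\binom N{n-1}\le C_1n^{-1/2}(2/e)^{n-1},$$
where $C_1$ is absolute. For $m=\min\{N,\lfloor m_*\rfloor\}$, the expected number of multitrees in $[m]$ is therefore at most
$$\Big(\frac{em_*}{n-1}\Big)^{n-1}(2/e)^{s(n-1)}\big(C_1n^{-1/2}\big)^s\le e\big(C_1n^{-1/2}\big)^s=o(1).$$
Together with $\tau\ge\tau_c$, this proves (a).

### The upper bound

Put
$$m_0=\max\big\{\lceil\tfrac14n\log n\rceil,\ \lfloor(1+\varepsilon)m_*\rfloor\big\},\qquad D=2m_0/n,\qquad G_j=\Gamma_{j,m_0}.$$
Then $\frac12\log n\le D\le n$ and $s=O(\log D)$. Whp $\tau_c\ge\lceil\frac14n\log n\rceil$. So it suffices to show that whp there is a multitree in $[\max\{m_0,\tau_c\}]$.

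Call a vertex *$j$-bad* if its degree in $G_j$ is less than $0.8D$, and *$j$-good* otherwise. There is always a $j$-good vertex, because the average degree is $D$.

Consider the first connected graph among $\Gamma_{j,m_0},\Gamma_{j,m_0+1},\dots$. In it, choose a spanning forest $F_j$ with exactly one $j$-good vertex in each component. Make this choice by a fixed rule that depends only on that graph and the set of good vertices, and not on the labels. Orienting $F_j$ towards the good vertices pairs each of its edges with a distinct $j$-bad endpoint.

Let $J_j$ be the set of labels of $F_j$ in the $j$th ordering, and put
$$J=\bigcup_jJ_j,\qquad t=|J|,\qquad C_j=\{e_{i,j}:i\in J\}\supseteq F_j .$$
Note that $J\subseteq[\max\{m_0,\tau_c\}]$. Let $G_j'$ be the multigraph obtained from $G_j\cup C_j$ by contracting the edges of $C_j$. For every $j$, the edges of $G_j'$ are labelled by $[m_0]\setminus J$.

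**Lemma 10.** *Whp $tD=o(n)$ and, for every $j$, the set $C_j$ is a forest whose components have at most $500$ vertices, and $G_j'$ is simple.*

*Proof.* A given vertex is $j$-bad with probability at most $e^{-0.02D}\le n^{-0.01}$. If $D>200\log n$, then whp there are no bad vertices for any $j$, so $J=\emptyset$ and we are done.

Assume $D\le200\log n$, and put $m_1=\lceil100n\log n\rceil\ge m_0$. Whp $\tau_c\le m_1$, so that $G_j\cup C_j\subseteq\Gamma_{j,m_1}$ for all $j$. Also $\mathbb Et\le sn^{0.99}$, so whp $t\le n^{0.996}$. This gives $tD=o(n)$.

Fix $j$, and condition on the other $s-1$ orderings. They determine $J'=\bigcup_{l\ne j}J_l$, and we may assume $|J'|\le n^{0.996}$. Call an edge *foreign* if its label in the $j$th ordering lies in $J'$.

Fix a tree or cycle $W\subseteq K_n$ with $\ell\le1000$ edges. Specify $a_1$ of its vertices and $a_2$ of its edges. We claim that
$$\mathbb P\big(W\subseteq\Gamma_{j,m_1},\text{ the specified vertices are }j\text{-bad, the specified edges are foreign}\big)\le n^{-\ell-0.004(a_1+a_2)+o(1)}.\tag{16}$$
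First reveal the labels of the edges of $W$. They meet the requirements with probability at most
$$\Big(\frac{m_1}{N-\ell}\Big)^{\ell-a_2}\Big(\frac{|J'|}{N-\ell}\Big)^{a_2}\le n^{-\ell-0.004a_2+o(1)}.$$
Given these labels, the number of edges of $G_j$ from the specified vertices to $[n]\setminus V(W)$ is hypergeometric with mean $(1+o(1))a_1D$. If all the specified vertices are bad, this number is at most $0.8a_1D$. That has probability at most $\exp(-(0.02-o(1))a_1D)\le n^{-0.004a_1}$. This proves (16).

Every edge of $C_j$ is foreign or belongs to $F_j$, and the edges of $F_j$ are paired with distinct bad endpoints. So a subtree of $C_j$ with $500$ edges gives an instance of the event in (16) with $a_1+a_2\ge500$. The expected number of such instances is at most $n^{501-500-2+o(1)}=n^{-1+o(1)}$.

Similarly, a cycle of length at most $1000$ in $\Gamma_{j,m_1}$ that uses an edge of $C_j$ gives an instance with $a_1+a_2\ge1$. The expected number of these is at most $n^{-0.004+o(1)}$.

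Since $s=O(\log n)$, whp neither configuration occurs for any $j$. Then every component of $C_j$ has at most $500$ vertices and is a tree. A loop or a pair of parallel edges in $G_j'$ would lift to a cycle of length at most $1000$ using an edge of $C_j$. So $G_j'$ is simple. ∎

On the event of Lemma 10, each $G_j'$ has $r+1$ vertices and $m$ edges, where $r=n-1-t$ and $m=m_0-|J\cap[m_0]|$. Hence $d=2m/r=D+O(1)$. In particular $p=r/m=(2+o(1))/D$, and for large $n$,
$$d\ge(1+\varepsilon/2)(e/2)^{s-1}.\tag{17}$$

**Lemma 11.** *Whp every $G_j'$ satisfies (1), is connected, and has a $0.1$-robust cycle matroid.*

*Proof.* Let $\zeta=10^{-5}$, and write $E_G(S)$ for the set of edges of $G$ inside $S$. We first show that whp, for every $j$,
$$\sum_v|\deg_{G_j}v-D|\le\tfrac12D^{3/4}n,\tag{18}$$
$$|E_{G_j}(S)|\le\frac{D|S|}2\Big(\frac{|S|}n+\zeta\Big)\quad\text{for all }S\subseteq[n].\tag{19}$$

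Each degree has mean $D$ and variance at most $D$. By Markov's inequality, (18) fails for a given $j$ with probability at most $2D^{-1/4}=o(1/s)$.

If $|S|=k$, then $|E_{G_j}(S)|$ has mean at most $Dk^2/(2n)$. We use the Chernoff bound in the form $\mathbb P(X\ge\mathbb EX+z)\le\exp(-\frac z2\log(1+z/\mathbb EX))$. For large $D$, the probability that $S$ violates (19) is at most
$$\exp\Big(-\frac{\zeta Dk}4\log\Big(1+\frac{\zeta n}k\Big)\Big)\le\Big(\frac k{en}\Big)^{2k}.$$
Summing over nonempty $S$ gives $O(1/n)=o(1/s)$.

Now assume (18), (19) and the conclusions of Lemma 10. The contraction involves at most $2t$ original vertices and leaves all other degrees unchanged. So
$$\sum_{v\in V(G'_j)}|\deg_{G'_j}v-d|\le\tfrac12D^{3/4}n+O(tD+n)\le d^{3/4}r,$$
which is (1).

By Edmonds' description of the spanning tree polytope [8], a nonnegative edge weighting $y$ of $G_j'$ with total weight $r$ is a convex combination of spanning trees if and only if
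$$y(E_{G_j'}(S))\le|S|-1\quad\text{for every nonempty }S\subseteq V(G_j').\tag{20}$$
It therefore suffices to check (20) when all weights lie in $[0.9p,1.1p]$. This also proves connectivity. The case $|S|=1$ is trivial.

Suppose $2\le|S|\le0.8n$, and let $\tilde S\subseteq[n]$ be the preimage of $S$. Then $|\tilde S|\le500|S|$ and $|\tilde S|\le|S|+t$, so $|\tilde S|^2\le|S|^2+501t|S|$. Applying (19) to $\tilde S$, and using $|S|\le2(|S|-1)$, we get
$$p\,|E_{G_j'}(S)|\le\frac{|S|^2}n+(500\zeta+o(1))|S|\le(0.81+o(1))(|S|-1).$$
Since $1.1\cdot0.81<1$, (20) holds.

Suppose $|S|>0.8n$, and let $k=r+1-|S|<0.2n$. Every component of the spanning forest $C_j$ contains a $j$-good vertex, since $C_j\supseteq F_j$. Choose one in each of the $k$ components outside $S$. By (19), at least $(0.8-0.1-\zeta)Dk$ edges of $G_j$ meet the chosen vertices. At most $500k$ of these belong to $C_j$.

So at least $0.69Dk$ edges of $G_j'$ lie outside $E_{G_j'}(S)$. Their total weight is at least $0.9p\cdot0.69Dk\ge k$. Hence $y(E_{G_j'}(S))\le r-k=|S|-1$. ∎

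It remains to check that the unused labels are still uniformly random.

First condition on the edge sets of all the $G_j$, and on all $e_{i,j}$ with $i>m_0$. This determines every $F_j$. The labellings $[m_0]\to E(G_j)$ remain independent uniform bijections.

Next reveal $J$, and all $e_{i,j}$ with $i\in J$ and $j\in[s]$. A possible outcome $(J^0,(e^0_{i,j}))$ occurs if and only if
$$e_{i,j}=e^0_{i,j}\qquad\text{for all }i\in J^0,\ j\in[s].$$
Indeed, these equalities already fix the labels of all edges of every $F_j$, and so force $J=J^0$. Thus we have conditioned only on prescribed values of the bijections. The graphs $G_j'$ are now determined, and their labellings by $[m_0]\setminus J$ are independent and uniform.

By Lemmas 10 and 11 and by (17), whp the revealed graphs satisfy the hypotheses of Theorem 3, with $c=0.1$ and with $\varepsilon/2$ in place of $\varepsilon$. Theorem 3 holds for every sequence of such graphs, so its failure probability is uniformly $o(1)$ over these outcomes.

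Hence whp some $J^*\subseteq[m_0]\setminus J$ gives a spanning tree in every $G_j'$. Since each $C_j$ is a forest, $J\cup J^*$ is a multitree, and it lies in $[\max\{m_0,\tau_c\}]$. This proves (b). ∎
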